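\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Exact}{\mathbf{Exact}}

\title{The spectrum of transcendence types in every transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transcendence type of a point $\theta\in\R^m$, in the sense of Lang, measures how small an integer polynomial can be at $\theta$ when its degree and logarithmic height grow together. It is always at least $m+1$, and it equals $m+1$ almost everywhere. We prove that, for every $m$, it takes all values in $[m+1,\infty]$. More precisely, a function $\Phi$ is the best possible measure of algebraic independence of some point of the unit cube, up to a constant factor, if and only if $\Phi(t)\gg t^{m+1}$. If $\Phi(t)/t$ is non-decreasing and $\Phi(t)/t^{m+1}\to\infty$, the constant can be prescribed as well. The points are limits of algebraic points cut out by Eisenstein systems of $m$ equations, in which one equation is exchanged at a time. The construction is effective and uses neither measure theory nor elimination theory.
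\end{abstract}

\section{Introduction}\label{intro}

Fix an integer $m\geq1$. Unless stated otherwise, polynomials belong to $\Z[X_1,\dots,X_m]$. We write $\deg P$ for the total degree of $P$ and $L(P)$ for the sum of the absolute values of its coefficients. The {\it size} of a non-zero polynomial is the integer
\[
t(P):=\max\{1,\ \deg P,\ \lceil\log L(P)\rceil\}.
\]
For $\theta\in\C^m$ put $V_\theta(P):=-\log|P(\theta)|$, with the value $+\infty$ if $P(\theta)=0$. This article concerns the {\it transcendence type}
\[
\tau(\theta):=\inf\left\{\tau>0:\ \text{there is $C>0$ with } V_\theta(P)\leq C\,t(P)^{\tau}\ \text{ for all }P\neq0\right\},
\]
where $\inf\emptyset=\infty$. The notion is due to Lang \cite[Chapter V]{Lang}, who used it as a hypothesis in proofs of algebraic independence. A birational change of variables over $\Q$ multiplies sizes by a bounded factor and changes $V_\theta(P)$ by $O(t(P))$. So, for algebraically independent coordinates, $\tau(\theta)$ is an invariant of the field $\Q(\theta)$. A finer invariant is the growth of
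\[
\Omega_\theta(t):=\max\{V_\theta(P):\ P\neq0,\ t(P)\leq t\}.
\]
Up to normalisation, this is the {\it order function} that Mahler \cite{Mahler71} introduced for $m=1$; see also Durand \cite{Durand}.

The box principle gives $\tau(\theta)\geq m+1$ for every $\theta$, and the typical behaviour is well understood. Nesterenko \cite{Nest} proved that almost every real number has type $2$, and that almost every point of $\R^m$ has type at most $m+2$. The almost everywhere value $m+1$ was established by Amoroso \cite{Am90} in $\C^m$ and by Mikhailov \cite{Mikh} in $\R^m$. An account of the metric theory is given in \cite[Chapter 15]{NP}.

These theorems leave open which other values occur. For $m=1$ the distribution of numbers according to their type was studied by Amoroso \cite{Am88}, whose work is the closest to ours and covers large prescribed types; see also \cite[Chapters 8 and 10]{BuBook}. To our knowledge, no published result reaches the values just above $m+1$, in any dimension. It is easy to force a sequence of polynomials to be small at $\theta$. The difficulty is to keep all the other polynomials, of all degrees, under nearly optimal control at the same time. We determine the whole spectrum.

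\begin{theorem}\label{main}
Let $m\geq1$ and $\tau\in[m+1,\infty]$. Every open ball in $\R^m$ contains continuum many points $\theta$ with algebraically independent coordinates and
\[
\tau(\theta)=\tau .
\]
In particular, the set of transcendence types of points of $\R^m$, or of $\C^m$, is $[m+1,\infty]$.
\end{theorem}

In fact we can prescribe much more than an exponent. For $\Phi:\N\to(0,\infty)$ let
\[
c_\Phi(\theta):=\limsup_{t(P)\to\infty}\frac{V_\theta(P)}{\Phi(t(P))},
\]
and define
\begin{align*}
\Bad_m(\Phi)&:=\{\theta\in(-1,1)^m:\ 0<c_\Phi(\theta)<\infty\},\\
\Exact_m(\Phi)&:=\{\theta\in(-1,1)^m:\ c_\Phi(\theta)=1\}.
\end{align*}
Thus $\theta\in\Bad_m(\Phi)$ when $|P(\theta)|\geq e^{-C\Phi(t(P))}$ holds for all $P\neq0$ if $C$ is large, and fails infinitely often if $C$ is small. The names are borrowed from rational approximation, where the corresponding existence problem goes back to Jarn\'{\i}k \cite{Jarnik}; see \cite{Bu03,BV08} for later work.

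\begin{theorem}\label{exact}
Let $\Phi:\N\to(0,\infty)$ and let $B\subset(-1,1)^m$ be an open ball.
\begin{enumerate}[(i)]
\item If $\inf_t\Phi(t)/t^{m+1}>0$, then $\Bad_m(\Phi)\cap B$ has the cardinality of the continuum. Otherwise $\Bad_m(\Phi)$ is empty.
\item If $\Phi(t)/t$ is non-decreasing and $\Phi(t)/t^{m+1}\to\infty$, then $\Exact_m(\Phi)\cap B$ has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

Both theorems come from a single construction, which determines the order function at every scale. From now on
\[
K:=4000\,m^2 .
\]

\begin{theorem}\label{order}
Let $B\subset(-1,1)^m$ be an open ball. Let $(n_k)_{k\geq1}$ be integers with $n_{k+1}\geq Kn_k$ and with $n_1$ large enough in terms of $B$ and $m$. Then there are continuum many $\theta\in B$ such that
\[
\frac1{50}\;t\,n_{k+1}\cdots n_{k+m}\ \leq\ \Omega_\theta(t)\ \leq\ 4\,t\,n_{k+1}\cdots n_{k+m}
\]
for all $k\geq1$ and all integers $t$ with $n_k\leq t<n_{k+1}$.
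\end{theorem}

Two classical ideas lie behind the proof. One is to obtain a transcendental point as a limit of algebraic points of increasing degree, as in Schmidt's construction of $T$-numbers \cite{Schmidt}. The other is to pass from one approximant to the next along a curve defined over $\Q$. This is how Khintchine's singular systems are built \cite[Chapter V]{Cassels}, and Philippon used it in the appendix to \cite{Phil} to show the limits of criteria for algebraic independence. Our task is to make each such move with the precision of the box principle, losing only a constant factor in the exponent, while retaining complete knowledge of the polynomials that vanish at the new point.

\begin{remark}
Part (i) of Theorem~\ref{exact} needs no monotonicity or regularity of $\Phi$. The choices $\Phi(t)=t^\tau$ and $\Phi(t)=t^\tau\log(2t)$ show that, for each finite $\tau\geq m+1$, the infimum defining the type can be attained and can fail to be attained.
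\end{remark}

\begin{remark}
With $n_{k+1}=Kn_k$, Theorem~\ref{order} gives points satisfying the optimal measure $V_\theta(P)\ll t(P)^{m+1}$, independently of \cite{Nest,Am90,Mikh}. Each step of the construction is a finite search, and the rate of convergence is explicit. Hence there are computable points of this kind in every dimension.
\end{remark}

\begin{remark}
Our results are existence statements. We do not compute the Hausdorff dimension of the sets involved, and we do not claim that every order function has the shape given in Theorem~\ref{order}.
\end{remark}

Section~\ref{outline} describes the plan of the proof. The algebraic points are introduced in \S\ref{systems}, and the passage from one to the next is carried out in \S\ref{exchange}. In \S\ref{limit} we take the limit and prove the three theorems.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

We construct polynomials $F_1,F_2,\dots$ of sizes $n_1,n_2,\dots$, and real points $\alpha^{(k)}$ with
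\[
F_k(\alpha^{(k)})=\dots=F_{k+m-1}(\alpha^{(k)})=0 .
\]
Write $N_k:=n_k\cdots n_{k+m-1}$.

{\bf Step 1:} We impose a congruence modulo $4$ on each $F_k$. This forces $\alpha^{(k)}$ to have degree exactly $N_k$, and prevents any non-zero polynomial of degree less than $n_k$ from vanishing there. Liouville's inequality then bounds all such polynomials from below at $\alpha^{(k)}$.

{\bf Step 2:} We find $F_{k+m}$ in the required congruence class, with $-\log|F_{k+m}(\alpha^{(k)})|$ comparable to $n_{k+m}N_k$. This is an inhomogeneous approximation problem, and we solve it using multiplication in the field $\Q(\alpha^{(k)})$. Replacing the equation $F_k=0$ by $F_{k+m}=0$ then moves the zero only very slightly, to $\alpha^{(k+1)}$.

{\bf Step 3:} Let $\theta=\lim\alpha^{(k)}$. The discarded polynomial has $V_\theta(F_k)\asymp n_{k+m}N_k$. On the other hand, Step 1 at the point $\alpha^{(k+1)}$ gives $V_\theta(P)\ll t(P)N_{k+1}$ whenever $t(P)<n_{k+1}$. The two estimates match because
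\begin{equation}\label{match}
n_{k+m}N_k=n_kN_{k+1}.
\end{equation}
It remains to adapt the sequence $(n_k)$ to $\Phi$.

\medskip
We use the supremum norm $|\cdot|$ on $\C^m$ and the associated operator norm $\|\cdot\|$. Since $t^2\leq e^t$ for $t\geq1$, a polynomial of size at most $t$ satisfies
\begin{equation}\label{deriv}
\sum_i|\partial_iP(x)|\leq e^{2t},\qquad\sum_{i,j}|\partial_i\partial_jP(x)|\leq e^{2t}\qquad\text{for }x\in[-1,1]^m .
\end{equation}

\section{Step 1: Eisenstein systems and their zeros}\label{systems}

We adopt the convention $X_0:=2$, and likewise $\alpha_0:=2$ for a point $\alpha=(\alpha_1,\dots,\alpha_m)$. Let $1\leq i\leq m$ and $d\geq K$. A polynomial $F$ is {\it admissible of index $i$ and degree $d$} if
\[
F=X_i^{d}-X_{i-1}+4G,\qquad G\in\Z[X_1,\dots,X_m],\qquad\deg G\leq d/2,\qquad L(F)\leq e^{d}.
\]
Such a polynomial has size exactly $d$. A {\it system} is a tuple $\bF=(f_1,\dots,f_m)$ in which $f_i$ is admissible of index $i$ and of some degree $d_i$. In this section and the next we write
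\[
n:=\max_id_i,\qquad N:=d_1\cdots d_m .
\]
A polynomial is {\it reduced} for $\bF$ if its degree in $X_i$ is less than $d_i$ for every $i$. There are $N$ reduced monomials.

Replacing a factor $X_i^{d_i}$ of a monomial by $X_i^{d_i}-f_i$ lowers its total degree. By induction we obtain the following division property.
\begin{itemize}
\item[(D)] Every polynomial of degree at most $D$ is a $\Z$-linear combination of reduced monomials and of products $\nu f_i$, where $\nu$ is a monomial and $\deg(\nu f_i)\leq D$.
\end{itemize}

\begin{lemma}\label{algebra}
Let $\alpha\in\C^m$ be a zero of a system $\bF$.
\begin{enumerate}[(i)]
\item The coordinates of $\alpha$ are algebraic integers, and the values at $\alpha$ of the $N$ reduced monomials form a basis of $\Q(\alpha)$ over $\Q$. In particular, no non-zero reduced polynomial vanishes at $\alpha$.
\item If $P(\alpha)\neq0$, then $|P(\alpha)|\geq e^{-3t(P)N}$.
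\item The Jacobian matrix satisfies $|\det D\bF(\alpha)|\geq e^{-6mnN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (D), the values of the reduced monomials generate $\Z[\alpha]$ as a $\Z$-module. So the $\alpha_i$ are algebraic integers and $[\Q(\alpha):\Q]\leq N$. Let $v$ be a valuation of $\Q(\alpha)$ above $2$, normalised by $v(2)=1$. The equation $f_i(\alpha)=0$ gives $v(\alpha_i^{d_i}-\alpha_{i-1})\geq2$. Starting from $v(\alpha_0)=1$, we find inductively that
\[
v(\alpha_i)=\frac1{d_1\cdots d_i}.
\]
Hence the ramification index of $v$ is at least $N$, and $[\Q(\alpha):\Q]=N$.

(ii) Let $\beta$ be any complex zero of $\bF$ with $|\beta|\geq1$, and choose $i$ with $|\beta_i|=|\beta|$. From $f_i(\beta)=0$ we get $|\beta|^{d_i}\leq e^{d_i}|\beta|^{d_i/2}$, that is, $|\beta|\leq e^2$. The conjugates of $\alpha$ are zeros of $\bF$, so every conjugate of $P(\alpha)$ has modulus at most $L(P)e^{2\deg P}\leq e^{3t(P)}$. The claim follows because the norm of $P(\alpha)$ is a non-zero integer.

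(iii) Suppose that $D\bF(\alpha)w=0$ for a non-zero $w\in\Q(\alpha)^m$. By (D) and (i), the rational polynomials vanishing at $\alpha$ form the ideal generated by $f_1,\dots,f_m$. The map $P\mapsto\sum_iw_i\partial_iP(\alpha)$ vanishes on this ideal. It therefore induces a derivation of $\Q(\alpha)$ sending $\alpha_i$ to $w_i$. A number field has no non-zero derivation, so we conclude that $J:=\det D\bF$ does not vanish at $\alpha$. Now $\deg J\leq mn$ and $L(J)\leq(ne^n)^m$, so $t(J)\leq2mn$. Apply (ii).
\end{proof}

\section{Step 2: Exchanging one equation}\label{exchange}

We first show that the values at $\alpha$ of polynomials of moderate size are almost as dense as a counting argument would allow.

\begin{lemma}\label{inhom}
Let $\alpha\in[-1,1]^m$ be a zero of a system $\bF$, and let $h\geq4m^2n$. For every $y\in\R$ there is a polynomial $G$ with
\[
\deg G\leq2mn,\qquad L(G)\leq|y|+e^{2h},\qquad|G(\alpha)-y|\leq e^{-hN/2}.
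\]
\end{lemma}

\begin{proof}
There are more than $e^{hN}$ reduced polynomials with coefficients in $[0,e^h]$, and their values at $\alpha$ lie in an interval of length $Ne^h$. Subtracting two with closest values, we obtain a non-zero reduced polynomial $R$ with
\[
L(R)\leq Ne^h,\qquad|R(\alpha)|\leq2Ne^{h-hN}.
\]
By Lemma~\ref{algebra}(i), $R(\alpha)\neq0$.

Let $W$ be the space of rational polynomials of degree at most $2mn$, and let $M=\dim W$. Consider the following elements of $W$:
\begin{equation}\label{span}
\mu R\quad(\mu\text{ a reduced monomial}),\qquad\nu f_i\quad(\nu\text{ a monomial},\ \deg(\nu f_i)\leq2mn).
\end{equation}
The values at $\alpha$ of the first family form a basis of $\Q(\alpha)$. By (D) and Lemma~\ref{algebra}(i), the second family spans the subspace of $W$ that vanishes at $\alpha$. So together they span $W$, and we may choose a basis $P_1,\dots,P_M$ of $W$ among the polynomials \eqref{span}. Each $P_j$ has integer coefficients and satisfies
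\[
L(P_j)\leq Ne^h,\qquad|P_j(\alpha)|\leq2Ne^{h-hN}.
\]

Write the constant polynomial $y$ as $\sum_jc_jP_j$ with $c_j\in\R$, and set $G:=\sum_j\lfloor c_j\rfloor P_j$. Then
\[
L(G)\leq|y|+MNe^h,\qquad|G(\alpha)-y|\leq2MNe^{h-hN}.
\]
Finally, $2MN\leq2(2mn+1)^mn^m\leq e^{4m^2n}\leq e^h$, and $2h-hN\leq-hN/2$ because $N\geq4$.
\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}[Exchange Lemma]\label{exch}
Let $\alpha\in\R^m$ be a zero of a system $\bF$, with $|\alpha|\leq1-e^{-N}$. Let $1\leq i\leq m$, let $n'\geq Kn$ be an integer, and let
\[
\frac{n'N}{20}\leq\lambda\leq\frac{n'N}{10},\qquad E:=10m(n'+nN).
\]
Then $E\leq\lambda/10$, and there are at least two admissible polynomials $f'$ of index $i$ and degree $n'$ with the following property. The system $\bF'$ obtained from $\bF$ by replacing $f_i$ with $f'$ has a zero $\alpha'\in\R^m$ such that
\[
|\alpha'-\alpha|\leq e^{-0.9\lambda}\leq e^{-N},\qquad2e^{-\lambda-E}\leq|f_i(\alpha')|\leq\tfrac12e^{-\lambda+E}.
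\]
\end{lemma}

\begin{proof}
Since $N\geq K$ and $n'\geq Kn$, we have
\begin{equation}\label{Esmall}
\frac E\lambda\leq200m\left(\frac1N+\frac n{n'}\right)\leq\frac1{10}.
\end{equation}
Also $0.9\lambda\geq N$, because $n'\geq K$.

{\it The new polynomial.} Choose a sign $\sigma=\pm1$. Apply Lemma~\ref{inhom} with
\[
h=\frac{n'}4,\qquad y=\frac14\left(\sigma e^{-\lambda}-\alpha_i^{n'}+\alpha_{i-1}\right)\in[-1,1],
\]
and put $f^*:=X_i^{n'}-X_{i-1}+4G$. Then
\[
|f^*(\alpha)-\sigma e^{-\lambda}|\leq4e^{-n'N/8}\leq\tfrac12e^{-\lambda}.
\]
The polynomials $f^*$ and $f^*+4f_i$ take the same value at $\alpha$. Both are admissible of index $i$ and degree $n'$. Indeed, $G$ and $G+f_i$ have degree at most $2mn\leq n'/2$, and both lengths are at most $3+4(1+e^{n'/2})+4e^n\leq e^{n'}$.

The Jacobian determinants at $\alpha$ of the two resulting systems differ by $4\det D\bF(\alpha)$. By Lemma~\ref{algebra}(iii), we can therefore choose $f'\in\{f^*,f^*+4f_i\}$ so that
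\begin{equation}\label{fprime}
|\det D\bF'(\alpha)|\geq e^{-6mnN},\qquad\tfrac12e^{-\lambda}\leq\sigma f'(\alpha)\leq2e^{-\lambda}.
\end{equation}
The two signs give different polynomials $f'$.

{\it The new zero.} Put
\[
A:=e^{2n'},\qquad\Gamma:=A^me^{6mnN},\qquad r:=4\Gamma e^{-\lambda}.
\]
By \eqref{deriv}, every cofactor of $D\bF(\alpha)$ or $D\bF'(\alpha)$ has modulus at most $A^{m-1}$. As $m\leq A$, it follows that
\[
\|D\bF(\alpha)^{-1}\|\leq\Gamma,\qquad\|D\bF'(\alpha)^{-1}\|\leq\Gamma .
\]
The definition of $E$ gives $8A\Gamma\leq e^E$. Hence, by \eqref{Esmall},
\begin{equation}\label{rsmall}
r\leq e^{E-\lambda}\leq e^{-0.9\lambda}\leq e^{-N},\qquad A\Gamma r\leq e^{2E-\lambda}\leq\tfrac12 .
\end{equation}
In particular, the closed ball $U\subset\R^m$ with centre $\alpha$ and radius $r$ lies in $[-1,1]^m$. On $U$ consider the map
\[
T(x):=x-D\bF'(\alpha)^{-1}\bF'(x).
\]
By \eqref{deriv} and \eqref{rsmall}, $\|DT(x)\|\leq\Gamma Ar\leq1/2$ on $U$. By \eqref{fprime}, $|T(\alpha)-\alpha|\leq2\Gamma e^{-\lambda}=r/2$. So $T$ is a contraction of $U$ into itself, and its fixed point $\alpha'$ is a zero of $\bF'$.

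{\it The value of the discarded polynomial.} Let $\delta:=|\alpha'-\alpha|\leq r$. Since $f_i(\alpha)=0$,
\[
|f_i(\alpha')|\leq Ar=4A\Gamma e^{-\lambda}\leq\tfrac12e^{-\lambda+E}.
\]
Since $f'(\alpha')=0$, we also have $A\delta\geq|f'(\alpha)|\geq e^{-\lambda}/2$. All the components of $\bF$ other than $f_i$ vanish at $\alpha'$. Taylor's formula and \eqref{rsmall} now give
\[
|f_i(\alpha')|=|\bF(\alpha')|\geq\frac\delta\Gamma-A\delta^2\geq\frac\delta{2\Gamma}\geq\frac{e^{-\lambda}}{4A\Gamma}\geq2e^{-\lambda-E}.\qedhere
\]
\end{proof}

\section{Step 3: Construction of points with a prescribed measure}\label{limit}

\subsection{Constructing the limit point}\label{construction}

Fix an open ball $B\subset(-1,1)^m$. Choose $q\in\N$ and $p\in\Z^m$ such that the closed ball with centre $p/q$ and radius $2/q$ lies in $B$. The construction takes as input integers $n_k$ and real numbers $\lambda_k$, for $k\geq1$, satisfying
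\begin{equation}\label{data}
n_1\geq\max\{K,\log(11q)\},\qquad n_{k+1}\geq Kn_k,\qquad\frac{n_kN_{k+1}}{20}\leq\lambda_k\leq\frac{n_kN_{k+1}}{10},
\end{equation}
where $N_k=n_k\cdots n_{k+m-1}$. We put
\[
E_k:=10m(n_{k+m}+n_{k+m-1}N_k).
\]
The polynomial $F_k$ will be admissible of degree $n_k$, with index congruent to $k$ modulo $m$. Thus $F_k,\dots,F_{k+m-1}$, arranged by index, form a system $\bF^{(k)}$.

\begin{enumerate}
\item {\it The first system.} For $1\leq i\leq m$ let
\[
F_i:=X_i^{n_i}-X_{i-1}+4(qX_i-p_i).
\]
This is admissible, since $L(F_i)\leq3+8q\leq e^{n_1}$. The continuous map
\[
x\longmapsto\left(\frac{p_i}q-\frac{x_i^{n_i}-x_{i-1}}{4q}\right)_{1\leq i\leq m}
\]
sends $[-1,1]^m$ into the closed ball with centre $p/q$ and radius $3/(4q)$. By Brouwer's theorem it has a fixed point $\alpha^{(1)}$ in that ball, and $\alpha^{(1)}$ is a zero of $\bF^{(1)}$.

\item {\it Induction.} Suppose that $\bF^{(k)}$ and its zero $\alpha^{(k)}$ have been constructed, and that $|\alpha^{(j+1)}-\alpha^{(j)}|\leq e^{-N_j}$ for $j<k$. Since $\sum_je^{-N_j}\leq2e^{-n_1}<1/(4q)$, we have $|\alpha^{(k)}-p/q|\leq1/q$. Therefore
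\[
|\alpha^{(k)}|\leq1-1/q\leq1-e^{-N_k}.
\]
In view of \eqref{match}, Lemma~\ref{exch} applies with $n'=n_{k+m}$, with $\lambda=\lambda_k$, and with $i$ the index of $F_k$. It gives $E_k\leq\lambda_k/10$, and two choices of $F_{k+m}$. For each of them, $\bF^{(k+1)}$ has a real zero $\alpha^{(k+1)}$ with
\begin{equation}\label{step}
|\alpha^{(k+1)}-\alpha^{(k)}|\leq e^{-0.9\lambda_k}\leq e^{-N_k},\qquad2e^{-\lambda_k-E_k}\leq|F_k(\alpha^{(k+1)})|\leq\tfrac12e^{-\lambda_k+E_k}.
\end{equation}

\item {\it The limit.} By \eqref{data}, $\lambda_{k+1}\geq K\lambda_k/2$. So the points $\alpha^{(k)}$ converge to some $\theta\in B$, and
\begin{equation}\label{close}
|\theta-\alpha^{(k)}|\leq2e^{-0.9\lambda_k}\leq e^{-0.8\lambda_k}.
\end{equation}
\end{enumerate}

\subsection{Values of polynomials at the limit point}

\begin{lemma}\label{values}
Let $\theta$ be constructed as above. Let $k\geq1$, and let $P$ be a non-zero polynomial of size $t$.
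\begin{enumerate}[(i)]
\item We have $|V_\theta(F_k)-\lambda_k|\leq E_k$.
\item If $P(\alpha^{(k)})\neq0$ and $t\leq n_{k+m}/200$, then $V_\theta(P)\leq4tN_k$.
\item If $t<n_k$, then $V_\theta(P)\leq4tN_k$. In particular, the coordinates of $\theta$ are algebraically independent.
\item For every integer $s\geq n_k$ there is a polynomial $Q$ of size exactly $s$ with $V_\theta(Q)\geq sN_{k+1}/50$.
\item If $n_k\leq t<n_{k+1}$, then
\[
V_\theta(P)\leq\frac t{n_k}(\lambda_k+E_k)+8mtN_k+1600\,t^{m+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{deriv} and \eqref{close},
\[
|F_k(\theta)-F_k(\alpha^{(k+1)})|\leq e^{2n_k-0.8\lambda_{k+1}}\leq e^{-2\lambda_k}.
\]
Combine this with \eqref{step}.

(ii) By \eqref{match} and \eqref{data}, $0.8\lambda_k\geq n_{k+m}N_k/25\geq8tN_k$. Lemma~\ref{algebra}(ii), \eqref{deriv} and \eqref{close} then give
\[
|P(\theta)|\geq e^{-3tN_k}-e^{2t-8tN_k}\geq e^{-4tN_k}.
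\]

(iii) The smallest degree in $\bF^{(k)}$ is $n_k$, so $P$ is reduced for $\bF^{(k)}$. By Lemma~\ref{algebra}(i) it does not vanish at $\alpha^{(k)}$, and (ii) applies.

(iv) Let $j:=\lfloor s/n_k\rfloor\geq s/(2n_k)$ and $Q:=F_k^{\,j}X_1^{s-jn_k}$. Then $\deg Q=s$ and $L(Q)\leq e^{s}$. Since $|\theta_1|<1$, part (i) gives
\[
V_\theta(Q)\geq0.9\,j\lambda_k\geq\frac{0.9}{40}\,sN_{k+1}\geq\frac{sN_{k+1}}{50}.
\]

(v) Suppose first that $t>n_{k+m}/(400m)$. As $t<n_{k+1}$ and $K\geq400m$, this forces $m=1$. Then (iii), with $k+1$ in place of $k$, gives $V_\theta(P)\leq4tn_{k+1}\leq1600t^2$.

Now suppose that $t\leq n_{k+m}/(400m)$. Write $P=F_k^{\,j}Q$, where $F_k$ does not divide $Q$ in $\Z[X_1,\dots,X_m]$. Comparing degrees gives $j\leq t/n_k$. Let $i$ be the index of $F_k$, and divide $Q$ by $F_k$, which is monic in $X_i$. The remainder is non-zero and has degree less than $n_k$ in $X_i$. Its total degree is at most $\deg Q<n_{k+1}$. So it is reduced for $\bF^{(k)}$, and hence $Q(\alpha^{(k)})\neq0$.

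To bound the size of $Q$ we use the Mahler measure $\mathcal M$. It is multiplicative, it is at least $1$ on non-zero integer polynomials, and it satisfies $\mathcal M(S)\leq L(S)\leq2^{m\deg S}\mathcal M(S)$ for every polynomial $S$; see \cite{Mahler62}. Therefore
\[
L(Q)\leq2^{mt}\mathcal M(Q)\leq2^{mt}\mathcal M(P)\leq2^{mt}e^t ,
\]
and $t(Q)\leq2mt\leq n_{k+m}/200$. By (ii), $V_\theta(Q)\leq8mtN_k$. The claim follows from (i) and the identity $V_\theta(P)=jV_\theta(F_k)+V_\theta(Q)$.
\end{proof}

\begin{lemma}\label{many}
For fixed data \eqref{data}, the construction yields continuum many points $\theta$.
\end{lemma}

\begin{proof}
There are two choices at each step, so it suffices to show that different sequences $(F_k)$ and $(\tilde F_k)$ have different limits. Suppose that both lead to $\theta$, and that $P:=F_l-\tilde F_l\neq0$. The leading monomials cancel, so $\deg P\leq n_l/2$ and $P$ is reduced for $\bF^{(l)}$. Moreover $t(P)\leq2n_l\leq n_{l+m}/200$. Lemma~\ref{algebra}(i) and Lemma~\ref{values}(ii) give $V_\theta(P)\leq8n_lN_l$. But Lemma~\ref{values}(i), applied to both sequences, gives $|P(\theta)|\leq2e^{-0.9\lambda_l}$. This is a contradiction, since $\lambda_l\geq n_{l+m}N_l/20\geq200\,n_lN_l$.
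\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Take $\lambda_k=n_kN_{k+1}/10$. The lower bound is Lemma~\ref{values}(iv). The upper bound is Lemma~\ref{values}(iii), with $k+1$ in place of $k$. Lemma~\ref{many} gives the number of points.
\end{proof}

\subsection{Choosing the degrees}

\begin{lemma}\label{degrees}
Let $g:\N\to(0,\infty)$ satisfy $g(t)\geq K^{m^2}t^m$ for all large $t$. There is a sequence of integers $(n_k)$, with $n_1$ as large as we please and $n_{k+1}\geq Kn_k$, such that
\begin{align}
N_{k+1}&\leq g(n_k)&&\text{for all }k,\label{valid}\\
N_{k+1}&>\tfrac12g(n_k)&&\text{for infinitely many }k.\label{tight}
\end{align}
If $g(t)/t^m\to\infty$, we can also arrange that $n_{k+1}/n_k\to\infty$.
\end{lemma}

\begin{proof}
If the $m$ successive ratios between $n_k,\dots,n_{k+m}$ are all at most $\kappa$, then
\begin{equation}\label{geom}
N_{k+1}\leq\kappa^{m^2}n_k^m .
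\end{equation}
So a geometric progression with ratio $K$ and a large first term satisfies \eqref{valid}. We start from such a progression and modify its tail repeatedly.

Suppose that the current sequence satisfies \eqref{valid} and is eventually geometric, with integer ratio $\kappa\geq K$. Put $\kappa':=\kappa+1$ if $g(t)/t^m\to\infty$, and $\kappa':=\kappa$ otherwise. Choose $l>m$ so large that the sequence is geometric from index $l-m$ onwards, and that $g(t)\geq(\kappa')^{m^2}t^m$ for $t\geq n_{l-m}$. For an integer $x\geq\kappa'n_l$ consider the sequence
\[
n_1,\ \dots,\ n_l,\ x,\ \kappa'x,\ (\kappa')^2x,\ \dots
\]
For $k\leq l-m$, condition \eqref{valid} is unaffected. For $k>l$ it holds by \eqref{geom}. For each of the remaining $m$ values of $k$, it has the form
\[
c_k\,x^{k+m-l}\leq g(n_k),
\]
where $c_k>0$ does not depend on $x$ and the exponent lies between $1$ and $m$. By \eqref{geom}, these $m$ inequalities hold for $x=\kappa'n_l$. Let $x$ be the largest integer for which they all hold. One of them fails at $x+1$, and $(1+1/x)^m\leq2$. So the new sequence satisfies \eqref{valid}, and it satisfies the inequality in \eqref{tight} for some $k$ with $l-m<k\leq l$.

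Repeat this operation, increasing $l$ by more than $2m$ each time. Every term is eventually constant, and the inequalities in \eqref{tight} obtained earlier are not disturbed. The limiting sequence has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
(i) Suppose that $\inf_t\Phi(t)/t^{m+1}>0$. Multiplying $\Phi$ by a constant does not change $\Bad_m(\Phi)$, so we may assume that $\Phi(t)\geq K^{m^2}t^{m+1}$. Put
\[
g(t):=\min_{s\geq t}\frac{\Phi(s)}s\ \geq\ K^{m^2}t^m .
\]
Take $(n_k)$ from Lemma~\ref{degrees} and $\lambda_k=n_kN_{k+1}/10$, and let $\theta$ be any point given by \S\ref{construction}. If $P$ has size $t$ with $n_k\leq t<n_{k+1}$, then Lemma~\ref{values}(iii) and \eqref{valid} give
\[
V_\theta(P)\leq4tN_{k+1}\leq4t\,g(n_k)\leq4\Phi(t).
\]
If $k$ satisfies \eqref{tight}, choose $s\geq n_k$ with $\Phi(s)=s\,g(n_k)$. Lemma~\ref{values}(iv) provides a polynomial $Q$ of size $s$ with $V_\theta(Q)\geq\Phi(s)/100$. Hence $1/100\leq c_\Phi(\theta)\leq4$. By Lemma~\ref{many}, there are continuum many such $\theta$.

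For the converse, let $\theta\in(-1,1)^m$ and let $t$ be large. The number $M$ of monomials with all exponents at most $t/m$ satisfies $(t/m)^m\leq M\leq e^{t/4}$. Apply the box principle to their integer combinations with coefficients in $[0,e^{t/2}]$. We obtain $P\neq0$ with $t(P)\leq t$ and
\[
|P(\theta)|\leq2Me^{t/2-tM/2}\leq e^{-tM/4}.
\]
After multiplying $P$ by a power of $X_1$, we have
\begin{equation}\label{box}
t(P)=t,\qquad V_\theta(P)\geq\frac{t^{m+1}}{4m^m}.
\end{equation}
Such a polynomial exists for every large $t$. So $c_\Phi(\theta)<\infty$ implies $\inf_t\Phi(t)/t^{m+1}>0$.

(ii) Apply Lemma~\ref{degrees} to $g(t):=20\Phi(t)/t$, with $n_{k+1}/n_k\to\infty$, and put
\[
\lambda_k:=\min\left\{\Phi(n_k),\ \frac{n_kN_{k+1}}{10}\right\}.
\]
By \eqref{valid}, this choice satisfies \eqref{data}. Let $\theta$ be any point given by \S\ref{construction}. The first inequality in \eqref{Esmall} shows that $E_k/\lambda_k\to0$. For the infinitely many $k$ in \eqref{tight} we have $\lambda_k=\Phi(n_k)$. Since $t(F_k)=n_k$, Lemma~\ref{values}(i) gives $c_\Phi(\theta)\geq1$.

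Now let $n_k\leq t<n_{k+1}$. Using \eqref{match}, \eqref{valid} and the monotonicity of $\Phi(t)/t$, we get
\[
\frac t{n_k}\lambda_k\leq\Phi(t),\qquad tN_k=\frac{n_k}{n_{k+m}}\,tN_{k+1}\leq20\,\frac{n_k}{n_{k+m}}\,\Phi(t).
\]
Also $t^{m+1}=o(\Phi(t))$. So Lemma~\ref{values}(v) gives $V_\theta(P)\leq(1+o(1))\Phi(t(P))$ as $t(P)\to\infty$. Hence $c_\Phi(\theta)=1$, and Lemma~\ref{many} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The type is invariant under translation by $\Z^m$, so we may assume that the ball lies in $(-1,1)^m$. Apply Theorem~\ref{exact}(i), with $\Phi(t)=t^\tau$ if $\tau<\infty$ and with $\Phi(t)=e^t$ if $\tau=\infty$. The resulting points have algebraically independent coordinates by Lemma~\ref{values}(iii). There are only finitely many polynomials of each size, so $c_\Phi(\theta)<\infty$ gives $\tau(\theta)\leq\tau$, while $c_\Phi(\theta)>0$ gives $\tau(\theta)\geq\tau$. Finally, no type is smaller than $m+1$. For real points this follows from \eqref{box}, and for complex points the same argument applies with a square in $\C$ in place of an interval.
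\end{proof}

\end{document}
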